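# A short proof of the counting formulas for planar maps with boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a common elementary proof of Krikun's formula for triangulations with boundaries and of the Bernardi–Fusy formula for quadrangulations with boundaries. It compares two ways of removing an edge at a vertex of large degree in the dual map. This reduces both problems to the equations of binary and ternary trees, and Lagrange inversion does the rest. As a by-product, we show that an extension to odd boundary lengths conjectured by Borot and Garcia-Failde holds for two odd boundaries and fails for four.

## 1. Introduction

This article gives a short proof of two product formulas for planar maps with boundaries. By a *map* we mean a connected graph, with loops and multiple edges allowed, embedded in the oriented sphere and taken up to orientation-preserving homeomorphism. In a *map with boundaries*, some faces are distinguished and called *boundaries*, and no vertex has more than one corner in these faces. Thus the boundaries are simple and pairwise vertex-disjoint. The *length* of a boundary is its degree. The other faces, and the vertices lying on no boundary, are *internal*. We speak of a *triangulation* or a *quadrangulation* when all internal faces have degree 3 or all have degree 4.

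Let $\mathcal T[m;a_1,\dots,a_r]$ be the set of triangulations with $m$ internal vertices and $r\ge1$ numbered boundaries of lengths $a_1,\dots,a_r$, each carrying a marked corner. Define $\mathcal Q[m;a_1,\dots,a_r]$ likewise for quadrangulations. We prove the following two results.

**Theorem 1.1** (Krikun [7]). *Let $m\ge0$ and $a_1,\dots,a_r\ge1$. Put $b=\sum_i a_i$, $k=m+r-2$ and $e=2b+3k$. Then*
$$|\mathcal T[m;a_1,\dots,a_r]|=\frac{4^k\,(e-2)!!}{m!\,(2b+k)!!}\prod_{i=1}^r a_i\binom{2a_i}{a_i}.$$

**Theorem 1.2** (Bernardi and Fusy [3]). *Let $m\ge0$ and $a_1,\dots,a_r\ge1$. Put $b=\sum_i a_i$, $k=m+r-2$ and $e=3b+2k$. Then*
$$|\mathcal Q[m;2a_1,\dots,2a_r]|=\frac{3^k\,(e-1)!}{m!\,(3b+k)!}\prod_{i=1}^r 2a_i\binom{3a_i}{a_i}.$$

In both statements $e$ is the number of edges, and $(-1)!!=0!!=1$. It is understood that $e\ge1$. This only excludes the empty set $\mathcal T[0;1]$, for which $e=-1$.

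Krikun inferred his formula from the cases with few boundaries, and checked it by induction using a differential identity of Tutte. Bernardi and Fusy proved both theorems bijectively. They construct canonical orientations, cut the map along a maximal cycle, and apply their master bijection to the two pieces. Maps with boundaries were later studied in all genera, under the name of *fully simple maps*, by Borot and Garcia-Failde [5]. They were shown to obey topological recursion in [4], building on the analysis of *ciliated maps* in [2].

Our strategy is as follows. By duality, we must count maps with vertices of degree $d$ or 1, where $d\in\{3,4\}$, according to the number of leaves in each face. We allow one vertex of arbitrary degree $j$. An edge at this vertex can be detached or contracted, which gives two recurrences for the generating functions $F_j$. For large $j$, the first says that $(F_j)$ is a geometric sequence, of ratio $X$ say, and the second becomes an equation for $X$. Discarding the negative powers of $X$ leaves the equation of binary or ternary trees. Nothing has to be guessed, and we need neither orientations nor complex analysis. The only results used without proof are Euler's relation and Lagrange inversion.

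Several ingredients have precedents.

- The duality of Lemma 2.1 is a variant of the one in [4], and the contraction recurrence is Tutte's [10].
- The equations of Proposition 2.2 are a form of the planar solution of the matrix model with an external field. See [8] for the cubic case, and [2, 4], the closest earlier work, for the general case.
- Combining two edge-removal equations is customary for the two-matrix model [6, Chapter 8], and so is the differentiation in Section 4.3. Lemma 4.2 is a relative of the inversion relation between ordinary and simple disks in [5].
- Lemma 4.3 is a formal splitting of Wiener–Hopf type (compare [1, Appendix A]), used as in the definition of Faber polynomials.

Our contribution is the direct derivation through a root of large degree, and the resulting proof of the two formulas.

In Section 2 we pass to the dual and state the key proposition. In Section 3 we deduce Theorems 1.1 and 1.2 from it, and in Section 4 we prove it. Section 5, which is not needed for these theorems, treats boundaries of odd length. Section 6 contains some final comments.

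## 2. Maps with boundaries and leafy maps

We fix $d\in\{3,4\}$, the degree of the internal faces.

### 2.1. Leafy maps

A *leafy map* is a map with a marked corner in which every vertex, except the one at that corner, has degree 1 or $d$. The vertex and the face at the marked corner are the *root vertex* and the *root face*. The non-root vertices of degree 1 and $d$ are called *leaves* and *nodes*. The *weight* of a leafy map is the product of

- a factor $u$ for each edge,
- a factor $y$ for each leaf in the root face,
- a factor $z_i$ for each non-root face containing exactly $i$ leaves, for $i\ge0$.

Suppose that the map has root degree $j$, with $\ell$ leaves, $\nu$ nodes, $f$ faces and $e$ edges. Then $2e=j+\ell+d\nu$, and Euler's relation gives
$$\ell+2(f-1)=j+(d-2)\nu. \tag{1}$$
In particular, only finitely many leafy maps have a given weight. Let $F_j$ be the sum of the weights of the leafy maps of root degree $j$. Thus $F_0=1$ counts the map reduced to a vertex. We put
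$$W=F_1,\qquad H=\frac{\partial W}{\partial u}\Big|_{u=1}.$$

### 2.2. Duality

**Lemma 2.1.** *Maps with boundaries having internal faces of degree $d$ and one marked boundary corner are in bijection with leafy maps of root degree 1. The bijection preserves the number of edges, and it sends*

- *the marked boundary, of length $a$, to the root face, with $a-1$ leaves;*
- *each other boundary, of length $i$, to a non-root face with $i$ leaves;*
- *each internal vertex to a non-root face with no leaf.*

*Proof.* Take the dual map, and call *special* the vertices dual to the boundaries. The condition on boundaries says that every face has at most one corner at a special vertex. Split each special vertex of degree $i$ into $i$ vertices of degree 1. The $i$ faces around it are distinct and touch no other special vertex, so they merge into one disk containing these $i$ new vertices. The remaining faces are dual to the internal vertices. Root the result at the new vertex that follows the marked corner.

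Conversely, in each face containing vertices of degree 1 (the root included), gather them into one special vertex. This cuts the face into pieces having exactly one special corner each. The two constructions are inverse to each other. ∎

Let $N$ be the cardinality of $\mathcal T[m;\ell_1,\dots,\ell_r]$ if $d=3$, and of $\mathcal Q[m;\ell_1,\dots,\ell_r]$ if $d=4$. With $L=\sum_i\ell_i$ and $k=m+r-2$, we have $2e=L+d\nu$, and (1) gives $(d-2)\nu=L+2k$. This yields the values of $e$ stated in the theorems.

A rooted map has no nontrivial automorphism. Hence, numbering the other $r-1$ boundaries and marking a corner in each, we obtain
$$e\,N=\frac{\ell_2\cdots\ell_r}{m!}\;\partial_{z_0}^{\,m}\,\partial_{z_{\ell_2}}\cdots\partial_{z_{\ell_r}}\,[y^{\ell_1-1}]H\,\Big|_{z=0}. \tag{2}$$
There are $k+1$ derivatives in this formula.

### 2.3. The tree equations

From now on a prime denotes the derivative with respect to $y$.

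**Proposition 2.2.** *There is a power series $\zeta$ in $y,z_0,z_1,\dots$, without constant term, such that $H=\zeta\zeta'$ and*
$$\zeta=y+\zeta^2+2c_1\quad\text{if }d=3,\qquad\qquad \zeta=y+\zeta^3+3c_1\zeta+3c_2\quad\text{if }d=4,$$
*where*
$$c_1=\sum_{i\ge0}z_i\,[y^i]\zeta',\qquad c_2=\sum_{i\ge0}z_i\,[y^i]\zeta\zeta'.$$

We first derive the theorems from this proposition, and prove it in Section 4.

## 3. Counting results

We use Lagrange inversion in the following form [9, Section 5.4]: if $s=t\,\phi(s)$, then for every power series $\psi$ and every $n\ge1$,
$$[t^n]\psi(s)=\frac1n\,[v^{n-1}]\,\frac{d\psi}{dv}(v)\,\phi(v)^n .$$
Write $\langle\Gamma\rangle_k=(\Gamma+1)\cdots(\Gamma+k)$ for $k\ge0$, and $\langle\Gamma\rangle_{-1}=1/\Gamma$.

**Lemma 3.1.** *Let $\gamma,\gamma_0,\gamma_1,\dots$ be positive numbers, and let $\rho$ be the power series with constant term 1 defined by*
$$\rho=1-\sum_{i\ge0}x_i\,\rho^{-\gamma_i}. \tag{3}$$
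*For $k\ge-1$ and any indices $i_0,\dots,i_k$,*
$$\partial_{x_{i_0}}\cdots\partial_{x_{i_k}}\,\rho^{-\gamma}\,\Big|_{x=0}=\gamma\,\langle\Gamma\rangle_k,\qquad\text{where }\Gamma=\gamma+\gamma_{i_0}+\dots+\gamma_{i_k}.$$

*Proof.* For $k=-1$ both sides equal 1. For $k\ge0$, replace each $x_i$ by $tx_i$ and apply Lagrange inversion to $s=1-\rho$. The part of degree $k+1$ of $\rho^{-\gamma}$ is then
$$\frac{\gamma}{k+1}\,[v^k]\,(1-v)^{-\gamma-1}\Big(\sum_i x_i(1-v)^{-\gamma_i}\Big)^{k+1}.$$
The derivatives turn this into $\gamma\,k!\,[v^k](1-v)^{-\Gamma-1}=\gamma\langle\Gamma\rangle_k$. ∎

### 3.1. Quadrangulations: proof of Theorem 1.2

Let $d=4$ and $\rho=1-3c_1$. Let $\eta(y)$ be the compositional inverse of $v\mapsto\rho v-v^3$. Proposition 2.2 says that $\zeta=\eta(y+3c_2)$. Lagrange inversion applied to $\eta=y/(\rho-\eta^2)$ gives
$$\eta'=\sum_{i\ge0}\binom{3i}{i}\rho^{-3i-1}y^{2i},\qquad \eta\eta'=\sum_{i\ge0}\binom{3i+1}{i}\rho^{-3i-2}y^{2i+1}. \tag{4}$$

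Set $z_i=0$ for all odd $i$. The total boundary length $2e-4\nu$ is even, so $H=\zeta\zeta'$ now contains only odd powers of $y$. Hence $c_2=0$ and $\zeta=\eta$. By (4), the formula for $c_1$ becomes (3) with
$$x_i=3\binom{3i}{i}z_{2i},\qquad\gamma_i=3i+1,$$
and moreover $[y^{2a_1-1}]H=\binom{3a_1-2}{a_1-1}\rho^{-(3a_1-1)}$.

Apply (2) and Lemma 3.1 with $\gamma=3a_1-1$. Here $\Gamma=3b+k$ and $\langle\Gamma\rangle_k=e!/(3b+k)!$, so
$$e\,N=(3a_1-1)\binom{3a_1-2}{a_1-1}\cdot\frac{3^{k+1}\,e!}{m!\,(3b+k)!}\prod_{i=2}^r2a_i\binom{3a_i}{a_i}.$$
Since $(3a-1)\binom{3a-2}{a-1}=\frac{2a}{3}\binom{3a}{a}$, this is Theorem 1.2. ∎

### 3.2. Triangulations: proof of Theorem 1.1

Let $d=3$ and $\rho=1-8c_1$. Proposition 2.2 gives $1-2\zeta=\sqrt{\rho-4y}$. Therefore
$$\zeta'=\sum_{i\ge0}\binom{2i}{i}\rho^{-i-1/2}y^i,\qquad H=\zeta\zeta'=\frac{\zeta'-1}{2}.$$
The formula for $c_1$ becomes (3) with
$$x_i=8\binom{2i}{i}z_i,\qquad\gamma_i=i+\tfrac12.$$
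The constant $-\frac12$ in $H$ contributes to (2) only in the excluded case $\mathcal T[0;1]$.

Apply (2) and Lemma 3.1 with $\gamma=a_1-\frac12$. Here $\Gamma=b+k/2$ and $\langle\Gamma\rangle_k=2^{-k}e!!/(2b+k)!!$, so
$$e\,N=\frac{2a_1-1}{4}\binom{2a_1-2}{a_1-1}\cdot\frac{8^{k+1}\,e!!}{2^k\,m!\,(2b+k)!!}\prod_{i=2}^ra_i\binom{2a_i}{a_i}.$$
Since $(2a-1)\binom{2a-2}{a-1}=\frac a2\binom{2a}{a}$, this is Theorem 1.1. ∎

## 4. Derivation of the tree equations

We now prove Proposition 2.2. Let $A=\mathbb Q[u,u^{-1}]$. We work in the ring $K$ of formal sums $\sum_\mu f_\mu\,\mu$, where $\mu$ runs over the monomials in $z_0,z_1,\dots$, and each $f_\mu\in A((y))$ is a Laurent series with finitely many negative powers of $y$.

An element of $K$ is *regular* if it contains no negative power of $y$. We write $[f]_+$ for the series obtained from $f$ by deleting these powers. Put
$$Z=\sum_{i\ge0}z_i\,y^{-i-1},\qquad X=W+Z.$$
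At $z=0$ only trees contribute, and $X$ reduces to a series $X_0=uy+O(y^2)$. Since $X_0$ is invertible in $A((y))$, the series $X$ is invertible in $K$.

### 4.1. Two ways of removing an edge

Let $w_i$ be the series obtained from $F_i$ by replacing each power $y^n$, $n\ge0$, by $z_n$. It counts the same maps, with the root face weighted like the other faces. It does not involve $y$, and $w_0=z_0$.

**Lemma 4.1.** *For all $j\ge0$,*
$$F_{j+1}=[XF_j]_+, \tag{5}$$
$$F_{j+1}=u\Big(yF_j+F_{j+d-1}+\sum_{i=0}^{j-1}w_i\,F_{j-1-i}\Big). \tag{6}$$

*Proof.* Consider a leafy map of root degree $j+1$, and let $h$ be the half-edge following the marked corner around the root vertex.

For (5), detach $h$ from the root vertex and give it a new endpoint $v$ of degree 1. The corners on the two sides of $h$ merge into the new marked corner. There are two cases.

- *These corners were in the same face.* By planarity the map falls into two components. They are an arbitrary leafy map of root degree 1, rooted at $v$, and an arbitrary leafy map of root degree $j$. This contributes $WF_j$.
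- *They were in different faces.* Then the root face absorbs another face, with $i$ leaves say, and we get a single leafy map of root degree $j$. Walking around its root face from the marked corner, starting on the side of the absorbed face, we meet these $i$ leaves, then $v$, then the leaves of the old root face. Conversely, given $i$ and a leafy map with more than $i$ leaves in its root face, we undo the operation by attaching the $(i+1)$st leaf at the marked corner. This contributes $\sum_i z_i[y^{-i-1}F_j]_+=[ZF_j]_+$.

For (6), look at the other end of the edge containing $h$.

- If it is a leaf, this leaf lies in the root face, and we delete it with its edge. This contributes $uyF_j$.
- If it is a node, we contract the edge. The inverse operation splits off the $d-1$ half-edges following the marked corner. This contributes $uF_{j+d-1}$.
- If it is the root vertex, the edge is a loop. Cutting along it leaves a map of root degree $j-1-i$ on the side of the marked corner, and a map of root degree $i$ on the other side, for some $0\le i\le j-1$. We root the latter at the corner left by the loop. Its root face comes from a non-root face of the original map. This contributes $u\,w_iF_{j-1-i}$. ∎

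### 4.2. A root of large degree

**Lemma 4.2.** *Each monomial in the $z_i$ occurs in only finitely many of the series $w_0,w_1,\dots$, and*
$$\frac Xu=y+X^{d-1}+\sum_{i\ge0}w_i\,X^{-i-1}. \tag{7}$$

*Proof.* Give degree 0 to $u$, degree 1 to $y$, and degree $i+2$ to $z_i$. The weight of a leafy map then has degree $\ell+2(f-1)$, which is at least its root degree by (1). So all terms of $F_j$ have degree at least $j$. Consequently, all terms of $ZF_j$ and of $w_j$ have degree greater than $j$. This proves the first claim.

Fix $n\ge1$, and write $\equiv$ for equality modulo the monomials in the $z_i$ of degree greater than $n$. For $j\ge n$ we have $w_j\equiv0$, and the terms of $ZF_j$ containing a negative power of $y$ are also $\equiv0$. Thus (5) reads $F_{j+1}\equiv XF_j$, that is,
$$F_j\equiv X^{j-n}F_n\qquad(j\ge n).$$
Substituting this in (6) for $j=2n$ gives
$$X^{n+1}F_n\equiv u\,X^nF_n\Big(y+X^{d-1}+\sum_{i=0}^{n-1}w_iX^{-i-1}\Big).$$
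By (5), $F_n$ reduces to $X_0^n$ at $z=0$, so it is invertible. Dividing by $uX^nF_n$ shows that the two sides of (7) are congruent. Since $n$ is arbitrary, they are equal. ∎

### 4.3. Discarding the negative powers of $X$

We write $O(X^{-n})$ for any sum $\sum_{i\ge n}\alpha_iX^{-i}$ in which the $\alpha_i\in K$ do not involve $y$, and each monomial $\mu$ occurs in finitely many $\alpha_i$. Such sums are added and multiplied in the usual way.

**Lemma 4.3.** *Every $f\in K$ can be written uniquely as $f=g+\sum_{i\ge1}\alpha_iX^{-i}$, with $g$ regular and the $\alpha_i$ as above. In particular, a regular series which is $O(X^{-1})$ is zero.*

*Proof.* The lowest term of $X_0^{-i}$ is $u^{-i}y^{-i}$. So every element of $A((y))$ is, in a unique way, a power series plus a finite $A$-linear combination of the $X_0^{-i}$, $i\ge1$. The coefficient of $\mu$ in the desired identity reads
$$f_\mu=g_\mu+\sum_{i\ge1}\alpha_{i,\mu}X_0^{-i}+\cdots,$$
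where the omitted terms involve only the $\alpha_{i,\lambda}$ with $\lambda$ a proper divisor of $\mu$. This determines $g_\mu$ and the $\alpha_{i,\mu}$ by induction on $\mu$. ∎

*Proof of Proposition 2.2.* Apply Lemma 4.3 to $X$ itself. This defines a regular series $\zeta$ and series $c_1,c_2$ not involving $y$, with
$$\zeta=X-c_1X^{-1}-c_2X^{-2}+O(X^{-3}).$$
At $z=0$ we have $\zeta=X_0$, so $\zeta$ has no constant term. Taking powers,
$$\zeta^2=X^2-2c_1-2c_2X^{-1}+O(X^{-2}),\qquad \zeta^3=X^3-3c_1X-3c_2+O(X^{-1}). \tag{8}$$

*The equation for $\zeta$.* By (7) and (8), the regular series
$$\frac\zeta u-y-\zeta^2-2c_1\quad(d=3),\qquad\qquad\frac\zeta u-y-\zeta^3-3c_1\zeta-3c_2\quad(d=4)$$
is $O(X^{-1})$. Hence it is zero.

*The values of $c_1$ and $c_2$.* Write $\operatorname{Res}=[y^{-1}]$. Derivatives have residue zero, so $\operatorname{Res}X^nX'=0$ for $n\ne-1$. Also $\operatorname{Res}X'/X=1$, because $X'/X=X_0'/X_0+(\log(X/X_0))'$.

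For $q\in\{1,2\}$, the coefficient of $X^{-1}$ in $\zeta^q$ is $-qc_q$. Integrating by parts, and using that $W$ and $\zeta$ are regular, we get
$$c_q=-\frac1q\operatorname{Res}\zeta^qX'=\operatorname{Res}X\zeta^{q-1}\zeta'=\operatorname{Res}Z\zeta^{q-1}\zeta'=\sum_{i\ge0}z_i\,[y^i]\zeta^{q-1}\zeta'.$$

*The value of $H$.* Let a dot denote $\partial/\partial u$. Differentiating (7) with respect to $y$ and to $u$ gives
$$\Lambda X'=1,\qquad \Lambda\dot X=\frac X{u^2}+\sum_{i\ge0}\dot w_iX^{-i-1},$$
with the same factor $\Lambda=1/u-(d-1)X^{d-2}+\sum_i(i+1)w_iX^{-i-2}$. Multiply the second equation by $X'$. Since $\dot X=\dot W$ and $\dot w_0=0$, we obtain
$$\dot W=\Big(\frac{X^2}{2u^2}-\sum_{i\ge1}\frac{\dot w_i}{i}X^{-i}\Big)'.$$
By (8), it follows that $\dot W-\zeta\zeta'/u^2=g'$ for some $g=O(X^{-1})$. The left side is regular, so $g$ is regular, and therefore $g=0$. Thus $\dot W=\zeta\zeta'/u^2$.

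Setting $u=1$ in these three conclusions gives the proposition. ∎

This completes the proofs of Theorems 1.1 and 1.2.

## 5. Extension to boundaries of odd length

Put $\varepsilon(2a)=2a\binom{3a}{a}$ and $\varepsilon(2a+1)=\sqrt3\,(2a+1)\binom{3a+1}{a}$. Let $\ell_1+\dots+\ell_r=2b$, with $k$ and $e$ as in Theorem 1.2. In our notation, a conjecture stated in the introduction of [5] reads
$$|\mathcal Q[m;\ell_1,\dots,\ell_r]|=\frac{3^k(e-1)!}{m!\,(3b+k)!}\prod_{i=1}^r\varepsilon(\ell_i). \tag{9}$$

**Proposition 5.1.** *Formula (9) holds when exactly two of the lengths are odd. It fails for $\mathcal Q[0;1,1,1,1]$, which has 648 elements instead of 729.*

*Proof.* We keep the notation of Section 3.1 and put $s=3c_2$, so that $\zeta=\eta(y+s)$.

For the first claim, we compute modulo all products of two variables $z_i$ of odd index. We saw that $s$ vanishes when these variables do. Hence $s^2=0$, and $sz_i=0$ for odd $i$. Thus
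$$\zeta'=\eta'+s\eta'',\qquad H=\eta\eta'+s(\eta\eta')'.$$
As $\eta'$ is even in $y$, the series $\rho$ still satisfies (3), with the same $x_i$ and $\gamma_i$. Using (4) and $(2i+1)\binom{3i+1}{i}=\gamma_i\binom{3i}{i}$, the equation $s=3\sum_iz_i[y^i]H$ becomes
$$s\Big(1-\sum_i\gamma_ix_i\rho^{-\gamma_i-1}\Big)=3\sum_iz_{2i+1}\binom{3i+1}{i}\rho^{-3i-2}.$$
Differentiating (3) shows that the bracket on the left has inverse $-\rho\,\partial_{x_0}\rho$. For $\ell_1=2p+1$ and $\ell_2=2q+1$, we deduce
$$\ell_2\,\partial_{z_{\ell_2}}[y^{\ell_1-1}]H=\varepsilon(\ell_1)\,\varepsilon(\ell_2)\,\frac{\partial_{x_0}\rho^{-\gamma}}{\gamma},\qquad\gamma=3p+3q+2.$$
There remain $k$ derivatives to take in (2). Lemma 3.1, applied to these and to $\partial_{x_0}$, again has $\Gamma=3b+k$, and gives (9).

For the second claim, set all $z_i$ to zero except $z=z_1$. By (4),
$$\rho=1-3z\big(6\rho^{-4}s+O(s^3)\big),\qquad s=3z\big(\rho^{-2}+12\rho^{-5}s^2+O(s^4)\big).$$
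So $\rho=1-54z^2+O(z^3)$ and $s=3z+648z^3+O(z^4)$. It follows that
$$[y^0]H=\rho^{-2}s+4\rho^{-5}s^3+O(s^5)=3z+1080z^3+O(z^4).$$
Since $e=10$, formula (2) gives $N=3!\cdot1080/10=648$. ∎

## 6. Concluding remarks

The proof above is not bijective, but it arrives at the same trees as the bijections of [3]. Indeed, $\rho^{-1}$ in Section 3.1 and $\rho^{-1/2}$ in Section 3.2 are the series $R$ and $S$ used there to count mobiles, taken at $t=1$. It would be interesting to turn Lemma 4.3 into a direct construction of these mobiles. We have not considered the further results of [3] on maps with a girth constraint.

The restriction $d\le4$ plays no role in Lemmas 4.1–4.3, nor in the identity $H=\zeta\zeta'$. For larger $d$ one expands $\zeta^{d-1}$ as in (8), and more coefficients $c_i$ enter the equation for $\zeta$. In the two cases of Theorems 1.1 and 1.2 only $c_1$ survives, which is why Lagrange inversion gives a product formula.

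## References

[1] M. Albenque and J. Bouttier, *The slice decomposition of planar hypermaps*, arXiv:2509.06850.

[2] R. Belliard, S. Charbonnier, B. Eynard and E. Garcia-Failde, *Topological recursion for generalised Kontsevich graphs and r-spin intersection numbers*, arXiv:2105.08035.

[3] O. Bernardi and É. Fusy, *Bijections for planar maps with boundaries*, J. Combin. Theory Ser. A 158 (2018); arXiv:1510.05194.

[4] G. Borot, S. Charbonnier and E. Garcia-Failde, *Topological recursion for fully simple maps from ciliated maps*, arXiv:2106.09002.

[5] G. Borot and E. Garcia-Failde, *Simple maps, Hurwitz numbers, and topological recursion*, arXiv:1710.07851.

[6] B. Eynard, *Counting Surfaces*, Birkhäuser, 2016.

[7] M. Krikun, *Explicit enumeration of triangulations with multiple boundaries*, Electron. J. Combin. 14 (2007), R61.

[8] Yu. Makeenko and G. Semenoff, *Properties of Hermitean matrix models in an external field*, Modern Phys. Lett. A 6 (1991).

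[9] R. P. Stanley, *Enumerative Combinatorics*, vol. 2, Cambridge University Press, 1999.

[10] W. T. Tutte, *On the enumeration of planar maps*, Bull. Amer. Math. Soc. 74 (1968), 64–74.
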